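# Jamming of Arbitrarily Dilute Suspensions and Failure of the Mean-Field Limit for Sedimentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transport-Stokes system, with or without Einstein's correction to the viscosity, has been derived from the motion of $N$ well-separated rigid spheres under the assumption $\phi\log N\to0$ on the volume fraction $\phi$. For the static problem, smallness of $\phi$ is enough. We show that it is not enough for the dynamics. For every $K$ we construct a periodic suspension of identical spheres, initially at least $K$ radii apart, whose viscosity blows up at a shear strain that does not depend on $K$. From it we obtain sedimenting suspensions in a periodic box, with initial distances at least $cN^{-1/3}$ and with $\phi\to0$, whose velocity does not converge to the mean-field velocity. After a finite time their settling speed is an arbitrarily small fraction of the predicted one. The proof uses a dilute cloud, spread over many scales, to amplify the strain. The amplified strain assembles a chain of spheres, and a topological argument selects data for which the chain does not buckle.

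## 1 Introduction

Consider $N$ inertialess rigid spheres $B_i=B_R(X_i)$ in the torus $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, settling in a Stokes fluid under the gravity $g=e_3$. Write $eu$ for the symmetric gradient, and call $\psi\in H^1(\mathbb T^3)$ admissible if $\operatorname{div}\psi=0$ and $e\psi=0$ in each $B_i$. The fluid velocity $u_N$ is the admissible field of mean zero such that
$$\int_{\mathbb T^3}\nabla u_N:\nabla\psi=\frac1N\sum_i g\cdot\psi(X_i)-\int_{\mathbb T^3}g\cdot\psi\qquad\text{for all admissible }\psi. \tag{1.1}$$
The last term is the mean pressure gradient which carries the weight of the spheres. The spheres move by
$$\dot X_i=u_N(X_i). \tag{1.2}$$
We set $\rho_N=\frac1N\sum_i\delta_{X_i}$ and $\phi_N=\frac{4\pi}3NR^3$.

The expected description for large $N$ and $\phi_N\to\phi\ll1$ is
$$-\operatorname{div}\big((2+5\phi\rho)eu\big)+\nabla p=(\rho-1)g,\qquad \operatorname{div}u=0,\qquad \partial_t\rho+u\cdot\nabla\rho=0. \tag{1.3}$$
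For $\phi=0$ this is the transport-Stokes system. The derivation of (1.3) in $\mathbb R^3$ by Höfer and Schubert [HS21] rests on two assumptions:
$$\min_{i\ne j}|X_i(0)-X_j(0)|\ge cN^{-1/3}, \tag{H1}$$
$$\phi_N\log N\to0. \tag{H2}$$
The second excludes a fixed volume fraction, however small. We ask whether it can be replaced by smallness of $\phi_N$, or at least by $\phi_N\to0$. We prove that, on the torus, it cannot.

### 1.1 Previous results

Jabin and Otto [JO04] identified the regime in which sedimenting spheres do not interact. The transport-Stokes system was derived by Höfer [Höf18] under (H1) and (H2). Mecherbet [Mec19] and Höfer and Schubert [HS23] allow weaker separation at much smaller volume fractions. Einstein's correction was included in [HS21], with estimates for both density and velocity. Duerinckx [Due23] treated non-spherical particles, again with $\phi_N\log N$ small. The logarithm comes from the sum $R^3\sum_j|X_i-X_j|^{-3}$, which is used to keep the spheres apart. Bravin, Feireisl, Roy and Zarnescu [BFRZ26] need no separation, but restrict $N$ to a small power of $1/R$.

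In the static problem the positions are given. There (H2) was used in [NS20] and then removed [HW20, GH21, DG20]. So Einstein's formula holds at the initial time under (H1) and smallness of $\phi_N$ alone.

In the negative direction, Höfer, Mecherbet and Schubert [HMS24] showed that particle orientations admit no mean-field description at order $\phi$. Jamming through lubricated clusters was observed in simulations of concentrated suspensions [MB95]. We know of no earlier result in which the leading-order limit fails under (H1).

### 1.2 Main results

The first result concerns simple shear. Take force- and torque-free spheres of radius $1$, periodic with respect to a lattice $\mathbb L$. Let the velocity be $x_1e_3+w$, where $w$ is periodic with respect to the sheared lattice $(\mathrm{Id}+t\,e_3\otimes e_1)\mathbb L$. Time then equals strain. The effective shear viscosity is
$$\mu(t)=1+\langle|\nabla w(t)|^2\rangle,$$
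where $\langle\cdot\rangle$ denotes the cell average.

**Theorem 1.1.** *There is an absolute constant $\gamma_*>0$ with the following property. For every $K>2$ there are $C$, $L_0$ and a vector $a$ such that, for every $L\ge L_0$, there is an initial configuration satisfying:*

1. *It is periodic with respect to $\mathbb L=\mathbb Za+\mathbb ZLe_2+\mathbb ZLe_3$ and symmetric under $x_2\mapsto-x_2$. The number of spheres per cell does not depend on $L$.*
2. *All distances between centers are at least $K$.*
3. *The solution exists on $[0,\gamma_*)$, and*
$$\frac{1}{CL^2(\gamma_*-t)}\le\mu(t)-1\le\frac{C}{L^2(\gamma_*-t)}. \tag{1.4}$$

The volume fraction here is a multiple of $L^{-2}$, so it is as small as we please. The point is that $\gamma_*$ does not depend on $K$. Up to strain $\gamma_*$, the imposed flow changes distances only by a bounded factor.

For the main result, let $\rho_0=\rho_0(x_1)$ be a smooth, positive, even probability density on $\mathbb T^3$, and put
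$$\sigma(x_1)=-\int_0^{x_1}(\rho_0-1).$$
The solution of (1.3) is stationary, with vertical velocity and shear rate $\sigma/(1+\frac52\phi\rho_0)$. Let $v$ be its velocity for $\phi=0$. The predicted mean settling speed is $\int\sigma^2+O(\phi)$. The true one is
$$\mathcal S_N(t)=\frac1N\sum_ig\cdot\dot X_i(t)=\int_{\mathbb T^3}|\nabla u_N(t)|^2 .$$

**Theorem 1.2.** *Let $\rho_0$ be as above and $0<\kappa<1$. There are $c,\phi_0>0$ such that for every $\phi\in[0,\phi_0]$ there is a sequence of initial configurations with $N\to\infty$ which satisfies* (H1)*,*
$$\phi_N\to\phi,\qquad \mathcal W_\infty(\rho_N(0),\rho_0)\to0,$$
*and has the following properties. The solutions of (1.1)–(1.2) exist for all times, and for every $t>0$*
$$\limsup\mathcal S_N(t)\le\int\sigma^2-(1-\kappa)\int_{\{t|\sigma|>\gamma_*\}}\sigma^2, \tag{1.5}$$
$$\|\rho_0-1\|_{L^\infty}\liminf\|u_N(t)-v\|_{L^1}\ge(1-\kappa)\int_{\{t|\sigma|>\gamma_*\}}\sigma^2. \tag{1.6}$$

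Here $\mathcal W_\infty$ is the infinite Wasserstein distance. We add three comments.

The defect does not depend on $\phi$, and $\phi=0$ is allowed. Without (H2), the periodic counterparts of the velocity estimates in [HS21, Theorems 1.1 and 1.2] are therefore false at leading order. As $t\to\infty$, the right-hand side of (1.5) tends to $\kappa\int\sigma^2$.

What fails in this example is the convergence of the fluid and particle velocities. The limit density is stationary and does not detect the failure. The proof uses periodicity, and we make no claim in $\mathbb R^3$.

The configurations are finely tuned, and $N$ is extremely large in terms of $1/\phi_N$. The theorem does not contradict a law of large numbers for random data. It shows that such a law cannot follow from separation and diluteness alone.

### 1.3 Outline of the paper

Section 2 collects two standard tools and states three propositions. They describe how a strong strain assembles a chain, how the chain behaves under compression, and how a dilute cloud produces the strong strain. They are proved in Sections 3, 4 and 5. Section 6 contains the proofs of the two theorems. The appendix treats lubrication and collisions.

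## 2 Outline of the proof of the main results

Until the end of Section 6.1, all spheres have radius $1$ and are free of force and torque. We put $D=\operatorname{diag}(1,-1,0)$. We use the standard fact that the velocities of non-touching spheres depend smoothly on their positions.

### 2.1 Rows, reflections and lubrication

A *row* is a sphere together with its translates by $P\mathbb Ze_3$. We write $x=(x_\perp,x_3)$, $\mathcal C=\mathbb R^2\times\mathbb R/P\mathbb Z$ and $Z_r=\{|x_\perp|\le r\}$.

Consider finitely many rows, and an *incident* Stokes flow $U$ near them with $U(x+Pe_3)=U(x)+\dot Pe_3$. Their *disturbance* $w$ is the solenoidal field on $\mathcal C$ of least Dirichlet integral such that $e(U+w)=0$ in the spheres, normalized to vanish at infinity. The spheres move with $U+w$. If we split the rows into groups, $w$ is the sum of the disturbances of the groups. The flow incident on one group is then $U$ plus the disturbances of the others.

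If the rows lie in $Z_r$, their *strength* is
$$|w|_*=\sup_{|x_\perp|\ge2r}\big(|x_\perp||w|+|x_\perp|^2|\nabla w|\big)\le C_{r,P}\|\nabla w\|_{L^2(\mathcal C\setminus Z_r)}.$$
To see the bound, note that the $x_3$-average of $w$ solves planar Stokes and Laplace equations without net force or flux, and the other Fourier modes decay exponentially.

For a trace-free symmetric $E$ let $s_E(x)=-\frac52(x\cdot Ex)x/|x|^5$. The leading terms of the pair interaction in the flow $Dx$ are (cf. [BG72])
$$\Omega(x)=s_D+\tfrac4{15}\Delta s_D=-\frac52\frac{(x\cdot Dx)x}{|x|^5}-\frac83\frac{Dx}{|x|^5}+\frac{20}3\frac{(x\cdot Dx)x}{|x|^7}.$$

**Lemma 2.1.** *Consider finitely many rows in the flow $Dx$. Let $r_{ij}=|X_i-X_j|$, and suppose that $\beta=\sup_i\sum_{j\ne i}r_{ij}^{-3}$ is below a small absolute constant. Then $\dot X_i=DX_i+W_i$ with $W_i=\sum_{j\neq i}W_{ij}$. Here $W_{ij}$ is the mean over $\partial B_i$ of a field $w_j$ with $|\nabla^kw_j|\lesssim|x-X_j|^{-2-k}$, and*
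$$|W_{ij}-\Omega(X_i-X_j)|\lesssim\beta r_{ij}^{-2},\qquad\|\partial_XW_{ij}\|_{\ell^\infty\to\mathbb R^3}\lesssim r_{ij}^{-3}+\beta r_{ij}^{-2}. \tag{2.1}$$
*If $i,j$ belong to a subfamily $\mathcal A$, then deleting all other spheres changes $W_{ij}$ by at most*
$$Cr_{ij}^{-2}\sup_{k\in\mathcal A}\sum_{l\notin\mathcal A}r_{kl}^{-3}. \tag{2.2}$$

*Proof.* This is the method of reflections; see [Höf21]. A single sphere in a Stokes flow $U$ moves with the mean of $U$ over its surface. Its disturbance $\mathcal T[G]$ is linear in $G=\nabla U|_{B_2}$ and obeys $|\nabla^k\mathcal T[G]|\lesssim\|G\|_\infty|x|^{-2-k}$. The leading term is $s_E$, where $E$ is the mean of $eU$ over the sphere's interior. Moreover $\mathcal T[D]=s_D+\frac1{10}\Delta s_D$.

The incident gradients solve
$$G_i=D+\sum_{j\ne i}\nabla\mathcal T[G_j](X_i-X_j+\cdot).$$
The operator on the right and its derivative in $X$ have norm $O(\beta)$ on $\ell^\infty$. All claims follow from the Neumann series, because the surface mean of a biharmonic field $f$ is $f+\frac16\Delta f$. ∎

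For a pair $e$ of spheres with gap $h_e\le1/100$, use cylindrical coordinates $(r,z)$ about the line of centers. The *neck* is the part $r<1/8$ of the region between the two spheres. Put $\ell=\log(2+1/\min h_e)$. The next lemma is classical in substance (cf. [HK15]) and is proved in the appendix.

**Lemma 2.2.** *Consider a periodic configuration, a trace-free matrix $A$, and rigid motions of the spheres whose difference from $Ax$ is periodic. Let $M$ bound $|A|$ and this difference, and let $\dot h_e$ be the resulting rates of change of the gaps.*

*(a) Every solenoidal extension $u$ of the rigid motions satisfies $\int_{\mathrm{neck}\ e}|\partial_zu_r|^2\ge(\frac{3\pi}{2h_e}-C\ell)\dot h_e^2$.*

*(b) There is a solenoidal extension $Ax+\tilde w$, with $\tilde w$ periodic and supported within distance $1$ of the spheres, such that, per period,*
$$\int|\nabla\tilde w|\le CM,\qquad\int|\nabla\tilde w|^2\le\frac{3\pi}2\sum_e\frac{\dot h_e^2}{h_e}+C\ell M^2 .$$

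*The constants depend only on the number of spheres per period.*

### 2.2 Assembling a chain

A *chain* is a family of $m$ rows with centers $C_j$, $j\in\mathbb Z$, where $C_{j+m}=C_j+Pe_3$. The flow $-Dx$ brings distant spheres close to the $x_3$-axis. We need more, namely to reach a whole neighborhood of the straight chain. For this we add $m$ rows of *helpers*, which pass the chain, correct its shape and leave.

**Proposition 2.3.** *There is an absolute constant $d\ge10$ with the following property. Let $m$ be a power of $2$, $P=md$ and $K>0$. There are $c,s_1>0$ such that for all large $S$ one can place $m$ helper rows, at transverse distance at least $ce^S$ from each other and from the axis, so that the following holds.*

*For every $\xi\in(\mathbb R^2)^m$ with $|\xi|\le e^{-3S/2}$, the configuration formed by these helpers and the chain $C_j=(\xi_j,jd)$ is reached, after time $S+s_1$ in the flow $-Dx$, from a configuration $X^\xi$ whose rows have mutual transverse distance at least $K$. The map $\xi\mapsto X^\xi$ is continuous.*

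The helpers disturb the final chain by $O(e^{-2S})$. It will be essential that this is much smaller than the radius $e^{-3S/2}$.

### 2.3 Compressing the chain

We now fix
$$\gamma_*=(d^2/2-1)^{1/2}-1,\qquad a(t)=\sqrt2\,m\,(1,0,t-\gamma_*-1),\qquad P(t)=|a(t)|.$$
The vector $a(t)$ is the image of $a=a(0)$ under the shear. We have $P(0)=md$ and $P(\gamma_*)=2m$, and $\alpha=\dot P/P$ is strictly negative on $[0,\gamma_*]$. The mean gap $\varepsilon(t)=P(t)/m-2$ is comparable to $\gamma_*-t$.

We use the rotating frame whose third axis is parallel to $a(t)$ and whose first axis is the original $e_2$. Its axes are again called $e_1,e_2,e_3$. Put
$$A[\lambda,c]=\alpha\operatorname{diag}(-\tfrac12,-\tfrac12,1)-\lambda D+c\,e_3\otimes e_2 .$$
In this frame the shear has gradient $A[\lambda_0,c_0]$, where $\lambda_0=-\alpha/2>0$ and $c_0$ is a smooth function of $t$.

For a chain write $C_{j+1}-C_j=(2+h_j)n_j$ with $|n_j|=1$, and set
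$$\theta_j=(C_{j+1}-C_j)_\perp,\qquad\mathcal D=\sum_{j=1}^m(2+h_j)-P .$$
Near the straight chain, the excess length $\mathcal D$ is comparable to $|\theta|^2$. The strength of a chain is measured with $r=5$ about the line $C_0+\mathbb Re_3$.

**Proposition 2.4.** *For $m\ge4$ there are $\varepsilon_1,\delta_0,C>0$ with the following property. Suppose that at some time $\varepsilon\le\varepsilon_1$ and, for some $0<\delta\le\delta_0$,*
$$\varepsilon/2\le h_j\le2\varepsilon,\qquad\mathcal D\le\delta^2\varepsilon^{3/2},\qquad|\nabla U-A[\lambda_0,0]|\le\delta(1+|w|_*)\ \text{ in }C_0+Z_{10}.$$
*Then at this time*

*(a) $|w|_*+|\dot C_j-U(C_j)|\le C\varepsilon^{-1/4}$;*

*(b) $\big|\dot h_j/h_j-\dot P/\sum_kh_k\big|\le C\varepsilon^{-3/4}$;*

*(c) $\dot{\mathcal D}>0$ if $\mathcal D=\delta^2\varepsilon^{3/2}$.*

Part (c) expresses the buckling instability. By the principle of Ważewski [Waż47], it forces some member of the family $X^\xi$ to stay nearly straight until the gaps close.

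### 2.4 Amplifying the strain

The strain $S+s_1$ needed in Proposition 2.3 grows with $K$. We generate it with further rows, the *amplifier*, which surround a *core* of rows contained in $Z_r$. The underlying idea is that of Meyers' example [Mey63]: a small perturbation of an elliptic operator, repeated on many scales, can produce a large gradient. Here the perturbation is itself deformed by the flow it creates.

Core and amplifier together form a *block*. In the original coordinates, we put the axis of the block on the line $\frac L4e_2+\mathbb Ra$. We add its mirror image in $\{x_2=0\}$, and then all translates by $L\mathbb Ze_2+L\mathbb Ze_3$. This gives a periodic configuration as in Theorem 1.1, which we shear.

Let $U$ be the flow incident on the core, that is, the total flow minus $w_{\rm core}$. We let the origin of the rotating frame start on the axis and move with $U$. Put $\varpi=1+|w_{\rm core}|_*$.

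**Proposition 2.5.** *Let $m$ exceed an absolute constant, let $\lambda_1>0$ be smooth on $[0,\gamma_*]$, and let $K,r,C_*,\eta>0$. There are $L_0$ and finitely many rows, at transverse distance at least $K$ from each other and from $Z_r$, such that the following holds for every $L\ge L_0$ and every core.*

*Let $t<\gamma_*$. As long as the core stays in $Z_r$ without collision and $\int_0^t\varpi\le C_*$, the amplifier spheres stay outside $Z_{3r}$ and at distance at least $10$ from all other spheres, and*
$$|\nabla U-A[\lambda_1,0]|\le\eta\varpi\qquad\text{in }Z_{2r}.$$

## 3 Proof of Proposition 2.3

We reverse time and construct a solution of $\frac{d}{ds}X=DX+W(X)$ for all $s\in\mathbb R$. Let $b$ be a large absolute constant and $d=b^3$. In Steps 1–3, the constants depend neither on $b$ nor on $m=2^n$.

**Step 1: a set of paths.** Let $\beta_i(j)$, $0\le i<n$, be the binary digits of $j$ modulo $m$, starting with the last. Put $\nu_j=\sum_i\beta_i(j)4^{-i}$, a van der Corput sequence. Looking at the first digit that differs, we find
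$$|\nu_j-\nu_k|\ge\tfrac23|j-k|^{-2}\qquad\text{if }j\not\equiv k \bmod m. \tag{3.1}$$
Define
$$J(\zeta)=\frac83\int_{\mathbb R}(2\cosh2s+\zeta^2)^{-5/2}ds,\qquad b_j=b+\nu_j,\qquad c_j=J(1)b^{-4}+\nu_jb^{-5}.$$
Fix a smooth $\chi$ with values in $[0,1]$, equal to $0$ for $s\le-1$ and to $1$ for $s\ge0$. We look for the chain and the helpers in the form
$$C_j=(\chi c_je^s,\,0,\,jd)+\delta C_j,\qquad H_j=(b_je^s,\,b_je^{-s},\,jd+b\zeta_j)+\delta H_j .$$
Let $\mathcal K$ be the set of all $(\delta C,\delta H,\zeta)$, continuous in $s$ and $m$-periodic in $j$, such that $\zeta_j\in[0,2]$, $|\delta C_j|,|\delta H_j|\le b^{-3/2}$, and, for $s\le0$,
$$|\delta C_j|,\ |\delta H_{j,1}|\le b^{-3/2}e^{s/2},\qquad|\delta C_{j,1}|\le b^{-3/2}e^{3s/2}.$$
On $\mathcal K$ we have $|C_j-H_k|\gtrsim be^{|s|}+d|j-k|$. Lemma 2.1 applies with $\beta\lesssim b^{-3}$, and $W$ has Lipschitz constant $O(b^{-3})$ within distance $1$ of these paths. We write $W(C_j)$ and $W(H_j)$ for the interaction velocities, and a subscript on $W$ now denotes a Cartesian component.

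**Step 2: estimates on $\mathcal K$.** For a sphere $i$, let $\mathcal N_i$ be the sum of $r_{ik}^{-2}$ over the spheres outside its row. An isolated row has $W=0$ by central symmetry. Hence (2.1) and (2.2) give $|W|\lesssim\mathcal N_i\lesssim b^{-2}$.

Take two helpers from different rows whose indices differ by $k$. By (3.1), their transverse distance is at least $\frac23b^{-5}k^{-2}e^{|s|}-1$. Their axial distance is at least $d|k|/2$. The time integral of their $r^{-2}$ is thus $O((dk)^{-2}\log(d|k|))$. The same holds on $s\ge0$ for two spheres of the chain. Summing over $k$, and adding the chain–helper pairs, we get
$$\int_0^\infty|W(C_j)|\,ds+\int_{\mathbb R}|W(H_j)|\,ds\lesssim b^{-2}. \tag{3.2}$$

Next we claim that
$$|W(C_j)|+|W_1(H_j)|\lesssim b^{-2}e^{s/2}\quad(s\le0), \tag{3.3}$$
$$|W_1(C_j)-\Omega_1(C_j-H_j)|\lesssim b^{-5}\min(1,e^{3s/2})\quad(s\in\mathbb R). \tag{3.4}$$
For $s\ge0$, (3.4) follows directly from (2.1), because $d^{-2}=b^{-6}$.

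Let $s\le0$. All first coordinates are then $O(be^{s/2})$. Moving them to zero changes distances only by bounded factors, and afterwards the first component of every $W_{ij}$ vanishes by symmetry. With the derivative bound in (2.1), this proves the estimate for $W_1(H_j)$. The velocity $W(C_j)$ has three parts.

- The helper $H_j$ contributes $\Omega(C_j-H_j)+O(b^{-5}e^{2s})$, and $|\Omega(C_j-H_j)|\lesssim b^{-2}e^{2s}$.
- The other helpers contribute at most $C\sum_{k\ne0}(be^{-s}+d|k|)^{-2}\lesssim b^{-4}e^s$. In the first component, the symmetry argument gains a further factor $b^{-3}\cdot be^{s/2}$.
- By (2.2), the chain contributes what it would without helpers, up to $O(d^{-2}e^{2s})$. For the chain alone, $W$ has Lipschitz constant $O(d^{-3})$. It vanishes on the straight equidistant chain, and $W_1$ vanishes if the chain lies in $\{x_1=0\}$. So this part is $O(d^{-2}e^{s/2})$, with first component $O(d^{-2}e^{3s/2})$.

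This proves (3.3) and (3.4).

Now consider $I_j=\int_{\mathbb R}e^{-s}W_1(C_j)\,ds$. For the unperturbed helper $H=(b_je^s,b_je^{-s},b\zeta_j)$, the function $H\cdot DH$ is odd in $s$, $|H|$ is even, and $e^{-s}H_1=b_j$. Only the middle term of $\Omega$ therefore contributes to
$$\int_{\mathbb R}e^{-s}\Omega_1(-H)\,ds=b_j^{-4}J(b\zeta_j/b_j).$$
Since $|\nabla\Omega|\lesssim|x|^{-3}$, (3.4) yields
$$I_j=b^{-4}J(\zeta_j)+O(b^{-9/2}). \tag{3.5}$$

**Step 3: the fixed point.** We map $(\delta C,\delta H,\zeta)$ to new values as follows. In each formula $W$ is evaluated at the sphere in question at time $s'$.
$$\delta C_{j,1}=e^s\Big(\int_{-\infty}^se^{-s'}W_1\,ds'-\chi I_j\Big),\qquad\delta H_{j,1}=-\int_s^\infty e^{s-s'}W_1\,ds',$$
$$\delta C_{j,2},\ \delta H_{j,2}=\int_{-\infty}^se^{s'-s}W_2\,ds',\qquad\delta C_{j,3}=\int_{-\infty}^sW_3\,ds',\qquad\delta H_{j,3}=\int_0^sW_3\,ds'.$$
The new $\zeta_j$ is the point of $[0,2]$ nearest to $\zeta_j+I_j-c_j$.

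By Step 2, the new paths satisfy the bounds defining $\mathcal K$ with $Cb^{-2}$ in place of $b^{-3/2}$. So $\mathcal K$ is mapped into itself for large $b$. The map is continuous for locally uniform convergence, and its image is equicontinuous. The Schauder–Tychonoff theorem gives a fixed point.

As $J$ is strictly decreasing, (3.5) shows that $I_j>c_j$ if $\zeta_j=0$ and $I_j<c_j$ if $\zeta_j=2$. Hence $I_j=c_j$ at the fixed point. The terms containing $\chi$ then cancel, and the paths solve $\frac d{ds}X=DX+W$.

**Step 4: conclusion.** Let $z(s)=\max_j|C_j-C_0-jde_3|$. For $s\le0$ the field of the helpers has gradient $O(e^{2s})$ along the chain. Therefore
$$|W(C_j)-W(C_0)|\le Cd^{-3}z+C_me^{2s}.$$
The first coordinates of the chain are $O(e^{3s/2})$. For the other two, the formulas of Step 3 give
$$z(s)\le C_me^{3s/2}+\tfrac14\int_{-\infty}^sz .$$
Since $z=O(e^{s/2})$, iteration yields $z\le C_me^{3s/2}$.

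By (3.1), distinct rows separate as $s\to+\infty$. Choose $s_1$ such that their transverse distances exceed $K+2$ at $s_1$. Translate so that $C_0(-S)=0$, and take the helpers $H_j(-S)$. They are $ce^S$-separated by (3.1).

Replacing the chain at time $-S$ by $(\xi_j,jd)$ changes the data by $O(e^{-3S/2})$. The vector field $DX+W$ has Lipschitz constant at most $5/4$ within distance $1$ of our solution. Up to time $s_1$ the solution therefore changes by at most $C_me^{-3S/2}e^{5(S+s_1)/4}$, which is less than $1$ for large $S$. We define $X^\xi$ as its value at $s_1$. ∎

## 4 Proof of Proposition 2.4

We may assume $C_0=0$ and $U(0)=0$. Put $A=A[\lambda_0,0]$, a diagonal matrix, and $\ell=\log(1/\varepsilon)$. Constants depend on $m$. Note that $|\theta|\lesssim\varepsilon^{3/4}$.

**Step 1: the straight chain.** Consider the chain on the axis with the same gaps $h_j$. It has centers $\bar C_j$ with $\bar C_0=0$, and period $\bar P=P+\mathcal D$. Let $\bar u=Ax+\bar w$ be its flow. By the reflection symmetries in $x_1$ and $x_2$, the spheres have axial velocities $\bar V_j$ and do not rotate.

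Write $\bar V_{j+1}-\bar V_j=g_je_3$, so that $\sum g_j=\alpha\bar P$. Put $g_j^*=\alpha\bar Ph_j/\sum_kh_k$. Then
$$\sum_j\frac{g_j^2}{h_j}=\sum_j\frac{(g_j^*)^2}{h_j}+\sum_j\frac{(g_j-g_j^*)^2}{h_j}.$$
Bound the energy of $\bar w$ from above by Lemma 2.2(b) with the rates $g_j^*$. Bound it from below by Lemma 2.2(a), using $\partial_z(Ax)_r=0$. This gives
$$\sum_j\frac{(g_j-g_j^*)^2}{h_j}+\int_{\mathcal C\setminus\text{necks}}|\nabla\bar w|^2\lesssim\ell. \tag{4.1}$$
In particular, $-g_j$ is bounded above and below by positive constants.

Call the regions $r<1/4$ between consecutive spheres *wide necks*. By (4.1) and Stokes regularity, $\bar u$ and its normalized pressure are $O(\ell^{1/2})$ in $C^3$ on the fluid part of $Z_{10}$ outside the wide necks.

Let $F_je_3$ be the force of $\bar u$ on the cap of sphere $j$ that bounds the $j$-th wide neck. By symmetry it is axial and carries no torque. Balance of forces for the fluid in the neck shows that the force on the opposite cap is $-F_je_3+O(\ell)$. Balance of forces for the spheres then gives $F_j-F_{j-1}=O(\ell)$. Integration by parts gives
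$$\int_{\text{wide neck }j}|\nabla\bar u|^2=F_jg_j+O(\ell),$$
and the left-hand side is comparable to $1/\varepsilon$. Hence
$$F_j=-F+O(\ell),\qquad C^{-1}\varepsilon^{-1}\le F\le C\varepsilon^{-1}. \tag{4.2}$$

**Step 2: an approximate flow for the bent chain.** Let $Q_j$ be the smallest rotation with $Q_je_3=n_j$. Define $V_0=\bar V_0$, $V_{j+1}=V_j+g_jn_j$, and
$$u_j(x)=V_j+Q_j\big(\bar u(\bar C_j+Q_j^T(x-C_j))-\bar V_j\big).$$
Let $O_j$ be the set where $|x_\perp|<4$ and $C_{j,3}-\frac12<x_3<C_{j+1,3}+\frac12$. In $O_j$, the field $u_j$ is an exact Stokes flow outside the spheres $j$ and $j+1$. It equals $V_j$ and $V_{j+1}$ on them.

The increment $V_m-V_0$ differs from $\alpha Pe_3$ by $O(|\theta|)$ transversally and by $O(|\theta|^2)$ axially. We remove this difference by multiplying all $u_j$ by one factor $1+O(|\theta|^2)$ and adding one rigid rotation of size $O(|\theta|)$. In $O_\infty=\{|x_\perp|>3\}$ we use the Stokes flow
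$$u_\infty=Ax+(P/\bar P)\,\bar w(\bar Px/P).$$

The overlaps of these sets avoid the wide necks. On their fluid parts, the local flows and pressures differ by $O(\ell|\theta|)$ in $C^2$. On the spheres the local flows agree. Glue them by a partition of unity. The result has a divergence of size $O(\ell|\theta|)$ and of mean zero, supported in the overlaps. We remove it with Bogovskii's operator on the fluid part of $Z_5$ outside the necks, which is a uniformly Lipschitz domain. The correction is $O(\ell|\theta|)$ in $H^1_0$. Call the resulting field $u_{\rm app}$.

Before this correction, the forces on the two caps of sphere $j$ are those of the straight chain, turned into the directions $n_j$ and $n_{j-1}$, up to the factor $1+O(|\theta|^2)$. They exert no torque. The other surface stresses, and the residual in the Stokes equations, have changed by $O(\ell|\theta|)$. By (4.2), the total force on sphere $j$ is thus $Ff_j+O(\ell|\theta|)$, where
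$$f_j=n_{j-1}-n_j=\partial\mathcal D/\partial C_j .$$

Let $\mathcal H$ be the space of solenoidal finite-energy fields on $\mathcal C$ that are rigid on the spheres, modulo constants. We have shown that for $\psi\in\mathcal H$
$$\int\nabla(u_{\rm app}-Ax):\nabla\psi=-F\sum_jf_j\cdot\psi(C_j)+O(\ell|\theta|)\|\nabla\psi\|_{L^2}. \tag{4.3}$$

**Step 3: the buckling mode.** Define $v\in\mathcal H$ by $\int\nabla v:\nabla\psi=\sum_jf_j\cdot\psi(C_j)$ for all $\psi\in\mathcal H$, and let $q=\|\nabla v\|_{L^2}$. Then
$$\ell^{-1/2}|\theta|\lesssim q\lesssim|\theta|. \tag{4.4}$$
The upper bound follows from $\sum f_j=0$ and Poincaré's inequality. For the lower bound, test with the field from Lemma 2.2(b) that translates sphere $j$ with velocity $(C_j)_\perp$. For it, $\sum f_j\cdot\psi(C_j)=\sum n_j\cdot\theta_j\gtrsim|\theta|^2$. Its gap rates are $O(|\theta|^2)$, so its energy is at most $C(|\theta|^4/\varepsilon+\ell|\theta|^2)\lesssim\ell|\theta|^2$.

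Extend $U-Ax$ from $Z_6$ to a compactly supported solenoidal field on $\mathcal C$. Its contribution to the flow near the chain is the orthogonal projection of this extension onto $\mathcal H$. By (4.3), the true flow near the chain is therefore, up to a constant,
$$u_{\rm app}+Fv+\tilde v,\qquad\tilde v\in\mathcal H,\qquad\|\nabla\tilde v\|_{L^2}\lesssim\ell|\theta|+\delta(1+|w|_*).$$
The same decomposition bounds the $L^2$ norm of $\nabla w$ outside the necks, and hence $|w|_*$, by $C(\ell+q/\varepsilon+\delta|w|_*)$. For small $\delta_0$ we obtain
$$|w|_*+|w(C_j)|\lesssim\ell+q/\varepsilon .$$
This proves (a).

By Lemma 2.2(a), a field $\psi\in\mathcal H$ changes the gaps at a rate $O(\varepsilon^{1/2}\|\nabla\psi\|_{L^2})$. With (4.1), this gives $\dot h_j=g_j^*+O(\varepsilon^{1/4})$, which is (b).

Finally, $\dot{\mathcal D}=\sum_j(n_j-e_3)\cdot(\dot C_{j+1}-\dot C_j)$. The field $u_{\rm app}$ contributes $O(|\theta|^2)$. A field $\psi\in\mathcal H$ contributes $\int\nabla v:\nabla\psi$. For small $\delta_0$ and $\varepsilon_1$ it follows from (4.4) that
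$$\dot{\mathcal D}\ge Fq^2-Cq\big(\ell|\theta|+\delta\ell+\delta q/\varepsilon\big)-C|\theta|^2\ge q\Big(\frac{q}{C\varepsilon}-C\delta\ell\Big).$$
If $\mathcal D=\delta^2\varepsilon^{3/2}$, then $q/\varepsilon\gtrsim\delta\varepsilon^{-1/4}\ell^{-1/2}$. The right-hand side is then positive for $\varepsilon\le\varepsilon_1$, with $\varepsilon_1$ independent of $\delta$. This proves (c). ∎

## 5 Proof of Proposition 2.5

**Step 1: the far field of a row.** Since $P\ge2m$ is large, the reflections in the proof of Lemma 2.1 converge for a single row. In a linear flow with gradient $G$, each sphere of the row has leading term $s_E$ with $E=G^{\rm sym}+O(P^{-3}|G|)$.

The map $G^{\rm sym}\mapsto E$ commutes with the isometries of the row. It therefore acts by a scalar on each of the three parts of $E$: the axial part, the trace-free planar part $E^\circ$, and $(E_{31},E_{32})$. Let $p_1(t),p_2(t)$ be the last two scalars. They are smooth and positive.

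Far from the row we may replace the sum over its spheres by an integral, at an exponentially small cost. With $y=x_\perp$,
$$\frac1P\int_{\mathbb R}s_E(y,z)\,dz=-\frac{10}{3P}\Big(\frac{(y\cdot E^\circ y)\,y}{|y|^4},\ \frac{E_{31}y_1+E_{32}y_2}{|y|^2}\Big).$$
Let $\mathsf K(y)G$ be the gradient of this field. It is linear in $G$, and even and homogeneous of degree $-2$ in $y$. If the gradient incident on a row through the origin is within $\delta$ of $G$, then
$$\nabla w(x)=\mathsf K(y)G+O\big(\delta|y|^{-2}+|G||y|^{-3}\big)\qquad(|y|\ge P). \tag{5.1}$$

For $G=A[\lambda,c]$ the field above equals
$$\frac5{3P}\Big(2p_1\lambda\,Y(y)\,y,\ -p_2c\,\frac{y_2}{|y|^2}\Big),\qquad Y(y)=\frac{y_1^2-y_2^2}{|y|^4}.$$
The flow $A[\lambda,c]x$ moves transverse positions by
$$\Phi(t)=\big(P(0)/P(t)\big)^{1/2}\operatorname{diag}(e^{-\Gamma},e^{\Gamma}),\qquad\Gamma(t)=\int_0^t\lambda .$$
Let $\Theta\subset S^1$ be symmetric about both axes, and put
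$$M_\Theta(\Gamma)=\frac5{3P(0)}\int_\Theta Y(e^{-\Gamma}\omega_1,e^{\Gamma}\omega_2)\,d\omega .$$
The diagonal of $\nabla(Yy)$ is $\frac12(y_1\partial_1Y-y_2\partial_2Y)\operatorname{diag}(1,-1)$, and $\partial_2(y_2/|y|^2)=Y$. The remaining entries cancel by the symmetry of $\Theta$. Hence
$$\int_\Theta\mathsf K(\Phi\omega)A[\lambda,c]\,d\omega=-p_1M_\Theta'(\Gamma)\lambda\,D-p_2M_\Theta(\Gamma)c\;e_3\otimes e_2. \tag{5.2}$$

**Step 2: a control problem.** Let $\tau\in[0,1]$ label the scales, from the largest to the smallest. Formula (5.2) leads to the system
$$\partial_\tau\lambda^\tau=p_1M_\tau'(\Gamma^\tau)\lambda^\tau,\qquad\partial_\tau c^\tau=-p_2M_\tau(\Gamma^\tau)c^\tau,\qquad\Gamma^\tau(t)=\int_0^t\lambda^\tau, \tag{5.3}$$
with $(\lambda^0,c^0)=(\lambda_0,c_0)$. This is an ordinary differential equation in $C([0,\gamma_*])^2$. We claim that there are $\Lambda>0$ and symmetric finite unions of arcs $\Theta_\tau$, constant on the intervals of a uniform partition of $[0,1]$, such that the solution for $M_\tau=\Lambda M_{\Theta_\tau}$ satisfies
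$$|A[\lambda^1,c^1]-A[\lambda_1,0]|\le\eta/2. \tag{5.4}$$

First allow arbitrary smooth functions $M_\tau$. Prescribe $\lambda^\tau=(\lambda_0)^{1-\tau}(\lambda_1)^\tau$. Since $\Gamma^\tau$ has positive derivative in $t$, the first equation defines $M_\tau'$ on the range of $\Gamma^\tau$. We extend it smoothly. Adding a large constant to $M_\tau$ makes $c^1$ as small as we wish.

By Gronwall's inequality, it remains to approximate $M_\tau$ in $C^2(I)$, where $I$ is a compact interval containing all values of $\Gamma^\tau$ in its interior. For $\omega_2/\omega_1=e^{2z}$, the function $\Gamma\mapsto Y(e^{-\Gamma}\omega_1,e^\Gamma\omega_2)$ is a nonzero multiple of $k(\Gamma+z)$, where $k(z)=\sinh2z/\cosh^22z$.

The translates of $k$ span a dense subspace of $C^2(I)$. Indeed, if a compactly supported distribution annihilates all of them, its entire Fourier transform vanishes on an open set, so the distribution is zero. Thus $M_\tau$ is approximated, uniformly in $\tau$, by finitely many integrals like $M_\Theta$ with a bounded symmetric signed weight $f$ in place of $\mathbf 1_\Theta$.

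Adding a constant to $f$ changes nothing. This is because the form $Y(y_1dy_2-y_2dy_1)$ is closed and has integral zero over the unit circle. Take $\Lambda\ge2\|f\|_\infty$ for all the weights used. Then $\frac12+f/\Lambda$ has values in $[0,1]$, so it is a weak-$*$ limit of indicators of symmetric unions of arcs. This proves the claim.

We fix these data and write $A^\tau=A[\lambda^\tau,c^\tau]$, with transverse flow $\Phi^\tau$.

**Step 3: the rows.** Let $n$ be a large multiple of the number of intervals of the partition, and let $\varrho$ be large. For $l=0,\dots,n-1$ put
$$r_l=\varrho^{3^{n-l}},\qquad\Delta_l^2=\frac n\Lambda\log r_l .$$
*Level $l$* consists of the rows through the points
$$y\in\Delta_l\mathbb Z^2,\qquad r_l\le|y|\le r_l^2,\qquad y/|y|\in\Theta_{l/n}.$$
We choose first $n$, then $\varrho$, and then $L$. The symbol $o(1)$ refers to $L\to\infty$ followed by $\varrho\to\infty$. Constants do not depend on $n$, $\varrho$ or $L$. For large $\varrho$ the rows are $K$-separated.

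Within level $l$,
$$\sum_j|y_j|^{-2}+\sup_i\sum_{j\ne i}|y_i-y_j|^{-2}\lesssim\frac1n,\qquad\sum_jh(y_j)=\frac\Lambda n\int_{\Theta_{l/n}}h+o(1), \tag{5.5}$$
for every smooth $h$ that is homogeneous of degree $-2$.

The levels are almost decoupled in one direction, since $r_{l-1}=r_l^3$. Seen from level $l$, the inverse squared distances to all inner rows have sum $O(r_{l+1}^4/r_l^2)=o(1)$. Also, $r_l^2\sum|y_j|^{-3}=o(1)$, where the sum runs over all outer rows.

The other blocks are negligible. The periodic Stokes kernel differs from the kernel on $\mathcal C$ by a function which is smooth on $Z_{cL}$ and whose derivatives of order $k\ge1$ are $O(L^{-k})$. The periodic kernel itself obeys these bounds at distance $cL$ from its singular lines. Both facts follow by scaling for the $x_3$-average and by exponential decay for the other modes. As long as the blocks are $cL$ apart, the others thus contribute a gradient $O(L^{-2})$ times the strength of one block.

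**Step 4: the dynamics.** Put $B=2\exp(\gamma_*\sup|A^\tau|)$. Assume, on a time interval starting at $0$, that the transverse distances of the amplifier rows from each other and from the origin stay within a factor $B$ of their initial values. Assume also that the blocks stay $cL$ apart. We will improve both assumptions.

Let $m_l$ be the largest gradient incident on a row of level $l$. By Step 3,
$$m_l\le C\varpi+\frac Cn\sum_{l'\le l}m_{l'}+o(1)\max_{l'}m_{l'}.$$
Hence $m_l\lesssim\varpi$ for large $n$.

Let $G_l(t)$ be $A^0$ plus the gradient at the origin of the disturbances of the levels $l'<l$. By Step 3 again, the gradient incident on a row of level $l$ is $G_l+O(\varpi/n)$. Moreover $\nabla U=G_n+o(1)\varpi$ in $Z_{2r}$. Set
$$E_l=\sup_t|G_l-A^{l/n}|/\varpi .$$
Then $E_0=0$. Suppose that $E_l\le1$.

For two rows $i,j$ of level $l$ we have
$$\Big|\frac d{dt}(y_i-y_j)-A^{l/n}_\perp(y_i-y_j)\Big|\lesssim\Big(E_l+\frac1n\Big)\varpi\,|y_i-y_j|, \tag{5.6}$$
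where $A_\perp$ is the upper left $2\times2$ block. Indeed, the shear and the outer levels have gradient $G_l+o(1)\varpi$ across level $l$. Any other row $k$ contributes at most
$$C\varpi|y_i-y_j|\big(|y_i-y_k|^{-2}+|y_j-y_k|^{-2}\big),$$
and these terms are summed by Step 3. The rows $i,j$ themselves, the core, and the axial offset of at most $P$ contribute $O(\varpi)=o(1)\varpi|y_i-y_j|$.

The same argument applies with the origin in place of $y_j$. Since $\int\varpi\le C_*$, it gives
$$y_i(t)=\Phi^{l/n}(t)y_i(0)+O\big((E_l+1/n)|y_i(0)|\big).$$
Insert this in (5.1) and sum over level $l$. By (5.5), (5.2) and (5.3),
$$G_{l+1}-G_l=\frac1n\,\partial_\tau A^\tau\big|_{\tau=l/n}+O\Big(\frac{\varpi}n\Big(E_l+\frac1n\Big)\Big).$$
Thus $E_{l+1}\le(1+C/n)E_l+C/n^2$. By induction, $E_l\le C/n$ for all $l\le n$.

Now (5.6) shows that distances within a level, and distances to the origin, change by at most a factor $\frac B2e^{C/n}$. For rows in different levels the same follows up to a factor $1+o(1)$, because one of them is much closer to the origin. This improves the first assumption.

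In the original coordinates, the $x_2$-coordinate of the origin moves by an amount bounded independently of $L$. So the block stays far from its mirror image, and the second assumption is improved too. Finally, $E_n\le C/n$ and (5.4) give the estimate for $\nabla U$. ∎

## 6 Proof of the main results

### 6.1 Proof of Theorem 1.1

Fix a large power of two $m\ge K$. Take $\varepsilon_1$ as in Proposition 2.4, and define $t_1$ by $\varepsilon(t_1)=\varepsilon_1$. Since $\varepsilon^{-3/4}$ is integrable in time, we may decrease $\varepsilon_1$ so that the bound in part (b) has integral at most $1/10$ over $[t_1,\gamma_*]$.

**Step 1: the chain alone.** Let $\Xi=\{\xi\in(\mathbb R^2)^m:\sum\xi_j=0\}$. Let the chain $C_j(0)=(\xi_j,jd)$ move alone in the flow $A[\lambda_0,0]x$. For $\xi=0$ it stays straight and equidistant by symmetry.

The flow map from time $0$ to $t_1$ is a local diffeomorphism. It commutes with translations and with the rotation by $\pi$ about the axis. Its derivative therefore preserves the transverse and the axial displacements separately. Hence
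$$\theta(t_1)=\mathcal A\xi+O(|\xi|^2)$$
with an invertible linear map $\mathcal A:\Xi\to\Xi$.

**Step 2: the family of suspensions.** For large $S$ let $\mathcal B=\{\xi\in\Xi:|\xi|\le e^{-3S/2}\}$. As core we take $X^\xi$, $\xi\in\mathcal B$, from Proposition 2.3. Let $\lambda_1-\lambda_0\ge0$ be a smooth function supported in $(0,\vartheta)$ with integral $S+s_1$. We add the amplifier of Proposition 2.5, which is the same for all $\xi$. All initial distances are at least $K$.

The parameters are chosen in the order $S$, $(r,C_*)$, $\vartheta$, $\eta$, $L$. Each of the following bounds holds as long as Proposition 2.5 applies.

On $[0,\vartheta]$ the incident gradient is $-(\lambda_1-\lambda_0)D$, up to a term whose time integral tends to zero with $\vartheta$ and $\eta$. At time $\vartheta$ the core is therefore within $e^{-2S}$ of the final configuration of Proposition 2.3.

After time $\vartheta$, the helpers follow the linear flow up to small relative errors. They remain at distances $\gtrsim e^S$ from each other and from the chain. Let $w$ be the disturbance of the chain. Then $\varpi\le C_S(1+|w|_*)$. For small $\eta$, the gradient incident on the chain is thus
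$$A[\lambda_0,0]+O\big(e^{-2S}(1+|w|_*)\big), \tag{6.1}$$
with a constant independent of $S$. Up to time $t_1$ the gaps are bounded below, so $|w|_*\lesssim1$. Consequently
$$\theta(t_1)=\mathcal A\xi+O(e^{-2S}),\qquad h_j(t_1)=\varepsilon_1+O(e^{-3S/2}). \tag{6.2}$$

Put $\delta=c\,e^{-3S/2}$, with $c$ so small that $\mathcal D(t_1)>\delta^2\varepsilon_1^{3/2}$ for $\xi\in\partial\mathcal B$. Let $T(\xi)$ be the first time $t\ge t_1$ at which $\mathcal D\ge\delta^2\varepsilon^{3/2}$. If there is none, let $T(\xi)=\gamma_*$.

For large $S$, (6.1) implies the assumption on $U$ in Proposition 2.4. By part (b), the ratios $h_j/h_k$ stay below $3/2$ on $[t_1,T(\xi))$. Since $\sum h_j=m\varepsilon+\mathcal D$, the condition $\varepsilon/2\le h_j\le2\varepsilon$ persists. By part (a), $\varpi$ and the velocities of the core are $O_S(\varepsilon^{-1/4})$ there.

Altogether, $\int\varpi$ and the transverse extent of the core are bounded in terms of $S$ and $m$ alone. We choose $C_*$ and $r$ larger than twice these bounds. By continuity, Proposition 2.5 then applies up to time $T(\xi)$.

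**Step 3: the topological argument.** Suppose that $T(\xi)<\gamma_*$ for all $\xi\in\mathcal B$. By Proposition 2.4(c) and $\dot\varepsilon<0$, the function $\mathcal D-\delta^2\varepsilon^{3/2}$ has positive derivative when it first vanishes. So $T$ is continuous.

Then $\xi\mapsto\theta(T(\xi))$ is a continuous map from $\mathcal B$ to $\Xi\setminus\{0\}$. On $\partial\mathcal B$ we have $T=t_1$, and by (6.2) the map is homotopic there to $\mathcal A$. Its degree is $\pm1$, which is a contradiction.

Hence $T(\xi)=\gamma_*$ for some $\xi$. For this solution the gaps of the chain are comparable to $\gamma_*-t$, and all other gaps are bounded below. The cell has volume $\sqrt2\,mL^2$. The upper bound in (1.4) follows from Lemma 2.2(b). Near $\gamma_*$, the lower bound follows from Lemma 2.2(a), because $|\dot h_j|\gtrsim1$ by Proposition 2.4(b). Away from $\gamma_*$ it holds because $ew=-e(x_1e_3)$ in the spheres. ∎

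### 6.2 Proof of Theorem 1.2

We alternate thin layers which carry the weight with thin layers of the suspension from Theorem 1.1. We will not control the microstructure of the heavy layers. For them we only need the following fact, which is proved in the appendix.

**Lemma 6.1.** *Outside a countable set of radii $R<1/4$, all solutions of (1.1)–(1.2) exist for all times, for every $N$.*

Fix $\phi\in(0,\phi_0]$ and $T,\delta>0$. Apply Theorem 1.1 with $K=(4\pi/3\phi)^{1/3}$. The further parameters $M$, $L$ and $n$ are taken large in this order.

**Step 1: prescribed stress.** Define $\gamma_L(s)$ by $\int_0^{\gamma_L(s)}\mu=s$. By the lower bound in (1.4), $\gamma_L(s)<\gamma_*$ is defined for all $s\ge0$. Under a constant shear stress $\Sigma>0$, the suspension has strain $\gamma_L(t\Sigma)$ at time $t$ and shear rate $\Sigma/\mu$.

For $s\ge\gamma_*+\delta$, the upper bound in (1.4) gives $\gamma_*-\gamma_L(s)\le\gamma_*e^{-\delta L^2/C}$. The lower bound then gives
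$$\inf_{s\ge\gamma_*+\delta}\mu(\gamma_L(s))\to\infty\qquad(L\to\infty). \tag{6.3}$$

**Step 2: the configuration.** Put $R=1/(nL)$. We choose $L$ outside a countable set, so that Lemma 6.1 applies for every $n$. In *microscopic units* the radius is $1$ and the torus has side $nL$. The configuration will be $L$-periodic in $x_2$ and $x_3$, and symmetric under $x_1\mapsto-x_1$. The dynamics preserves both properties.

Divide the macroscopic interval $[0,\frac12]$ into $M$ equal intervals $J$. Split each into a *heavy* part of length $\kappa|J|$ and a *light* part.

In the heavy part, place equidistant planes $x_1=\text{const}$, each carrying a square lattice of spheres with spacing $L/\lfloor L/K\rfloor$. Choose their number so that they contain $(1+o(1))(nL/K)^3\int_J\rho_0$ spheres.

Leave the light part empty if $T|\sigma|\le\gamma_*$ on $J$. Otherwise $\sigma$ has one sign on $J$, for large $M$, and we fill the light part with consecutive *cells* of the suspension of Theorem 1.1. The $k$-th cell is a fixed set of representatives modulo $\mathbb L$, translated by $ka$. If $\sigma<0$, we first reflect the suspension in $x_3$. Between different parts we leave a gap of $K$ radii.

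The light parts contain a fraction $O(L^{-2})$ of all spheres. Hence $\phi_N=\phi(1+O(L^{-2})+o(1))$. Assumption (H1) holds with $c=\kappa/(6\|\rho_0\|_\infty)$, and the spheres are disjoint if $\phi_0$ is small.

As $n\to\infty$, $\rho_N(0)$ converges to a bounded even density $\tilde\rho(x_1)$. Its stress $\tilde\sigma=-\int_0^{x_1}(\tilde\rho-1)$ satisfies $\|\tilde\sigma-\sigma\|_\infty\lesssim M^{-1}+L^{-2}$. In particular $\tilde\sigma$ has the sign of $\sigma$ in the filled light parts.

In Steps 3 and 4, constants may depend on everything except $n$, and $o(1)$ refers to $n\to\infty$, uniformly for $t\le T$.

**Step 3: a static estimate.** Let $\rho^B$ be the normalized indicator of the spheres. The right-hand side of (1.1) equals $\int(\rho^B-1)g\cdot\psi$, so $\|\nabla u_N\|_{L^2}\lesssim\phi^{-1/2}$. For the velocity $u$ in microscopic units, this reads
$$\int_{(0,nL)\times(0,L)^2}|\nabla u|^2\lesssim n. \tag{6.4}$$

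A bar now denotes the mean over $x_2,x_3$. Since $\bar u_1=0$, (6.4) and Poincaré's inequality show that every sphere has $x_1$-velocity $O(n^{1/2})$. Likewise, spheres at bounded $x_1$-distance have relative velocity $O(n^{1/2})$. Macroscopically, the spheres thus move by $O(n^{-1/2})$ in $x_1$. Therefore
$$\sigma_N:=-\int_0^{x_1}(\bar\rho^B-1)=\tilde\sigma+o(1).$$

Fix a filled light part, say with $\sigma>0$. Let $x_k$ be the initial macroscopic $x_1$-position of cell $k$, and put $\gamma_k(t)=\gamma_L(t\tilde\sigma(x_k))$. These strains are bounded away from $\gamma_*$, uniformly in $n$.

Let $\mathcal Q(\gamma)$ denote the positions of two consecutive cells of the periodic solution at strain $\gamma$, modulo a common translation. Let $E_k(t)$ be the distance of the actual positions of cells $k$ and $k+1$ from $\mathcal Q(\gamma_k(t))$. Thus $E_k(0)=0$.

*Claim.* There is $E_*>0$ with the following property. Suppose that $E_l\le E\le E_*$ for $|l-k|\le n^{1/6}$, and that no other sphere lies in the middle half of the slab covered by these cells. Then the relative velocities in cells $k,k+1$ differ from $\frac d{dt}\mathcal Q(\gamma_k)$ by at most $CE+o(1)$.

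To prove this, let $\mathcal E$ be the space of symmetric gradients of solenoidal $H^1$ fields on the unit ball. It is closed in $L^2$ by Korn's inequality. The rigidity constraints have Lagrange multipliers $S_j\in\mathcal E$, supported in $B_j$, so that the Stokes equations hold everywhere with the additional force $\sum_j\operatorname{div}S_j$. With $S=\sum_jS_j$, averaging gives
$$\partial_1\bar u_3+\bar S_{31}=\sigma_N,\qquad\partial_1\bar u_2+\bar S_{21}=0. \tag{6.5}$$
No constants of integration appear, since all terms are odd in $x_1$.

The periodic solution at strain $\gamma_k$ and shear rate $\dot\gamma_k$ satisfies (6.5) with the constant $\mu\dot\gamma_k=\tilde\sigma(x_k)$ in place of $\sigma_N$. The first identity follows by testing its equation with $w$. The second follows from its symmetry in $x_2$.

Let $w_j$ be the Stokes flow generated by $\operatorname{div}S_j$ in $\mathbb R\times(\mathbb R/L\mathbb Z)^2$. Its gradient decays exponentially in $x_1$, and $\partial_1\bar w_{j,i}=-\bar S_{j,i1}$ for $i=2,3$.

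Let $I$ be the set of spheres in the cells with $|l-k|\le\frac14n^{1/6}$. For small $E_*$, all their gaps are bounded below. So each element of $\mathcal E$ on one of these spheres extends to a solenoidal field of comparable norm that vanishes on all other spheres. Testing with these fields gives $\sum_I\|S_j\|^2\lesssim n$. Write
$$\nabla u=\sigma_N\,e_3\otimes e_1+\sum_{j\in I}\nabla w_j+G .$$
Inside the slab covered by $I$, the remainder $G$ has $\bar G=0$ by (6.5). It is the gradient of a Stokes flow with force $O(1/n)$ and energy $O(n)$. Hence
$$|G|\lesssim n^{-1}+n^{1/2}e^{-c\,\mathrm{dist}},$$
where dist is the distance to the ends of this slab. Near the ends we use the same bound in $L^2$.

The constraints now form a linear system on $\ell^2(I;\mathcal E)$:
$$(\mathbf AS)_i:=-\sum_{j\in I}ew_j\big|_{B_i}=(\sigma_N\,e_3\otimes e_1+G)^{\rm sym}\big|_{B_i}.$$
We have $\langle\mathbf AS,S\rangle=\int|\nabla\sum_jw_j|^2\gtrsim\sum_j\|S_j\|^2$, by the same extensions. The off-diagonal blocks of $\mathbf A$ are smooth functions of $X_i-X_j$. They and their derivatives decay exponentially in the $x_1$-distance.

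It follows that $\mathbf A^{-1}$ has exponential off-diagonal decay, uniformly in $n$ (cf. [Jaf90]). Indeed, conjugation with a weight $e^{c|l-l_0|}$ changes $\mathbf A$ by $O(c)$ in norm, which preserves invertibility for small $c$.

The periodic solution satisfies a system of the same form, with bounded $S_j$. For spheres in cells $l$ and $l'$, the vectors $X_i-X_j$ in the two systems differ by at most $C(1+|l-l'|)(E+o(1))$. So the two sets of multipliers differ by at most $CE+o(1)+Cn^{1/2}e^{-c\,\mathrm{dist}}$.

Finally, $w_j$ converges exponentially to constants as $x_1\to\pm\infty$. A relative velocity in cells $k,k+1$ therefore depends on $S_j$ and $X_j$ with exponentially decaying weights. This proves the claim.

**Step 4: propagation in time.** Divide $[0,T]$ into steps of length $n^{-2/3}$. Start with all cells of the light part. In each step, discard $\lceil n^{1/6}\rceil+1$ cells at both ends. In total $O(n^{5/6})=o(n)$ cells are discarded.

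During one step, every sphere moves by $O(n^{-1/6})$ in $x_1$, and every $E_k$ changes by $O(n^{-1/6})$. The discarded and heavy spheres thus advance much more slowly than the ends retreat, and they never enter the slabs used in the claim.

Let $E^{(j)}$ be the maximum of $E_k$ over the cells retained after $j$ steps. As long as $E^{(j)}\le E_*/2$, the claim gives
$$E^{(j+1)}\le E^{(j)}+n^{-2/3}\big(CE^{(j)}+o(1)\big).$$
By Gronwall's inequality, $E^{(j)}=o(1)$ up to time $T$.

The claim now identifies the relative velocities of consecutive cells. Sum them, and recall that $\bar u_3$ differs from the vertical velocity of a nearby sphere by $O(n^{1/2})=o(n)$. With (6.4) we obtain, in macroscopic units,
$$\partial_1\bar u_{N,3}\rightharpoonup\frac{\tilde\sigma}{\mu(\gamma_L(t|\tilde\sigma|))} \tag{6.6}$$
weakly in $L^2$ of each filled light part, uniformly for $t\le T$.

**Step 5: conclusion.** The period in $x_2,x_3$ is $1/n$. Poincaré's inequality therefore gives
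$$\mathcal S_N=\int(\rho^B-1)u_{N,3}=\int\tilde\sigma\,\partial_1\bar u_{N,3}+o(1).$$
Let $\mathcal J(t)$ be the union of those filled light parts on which $t|\tilde\sigma|\ge\gamma_*+\delta$ throughout. By (6.6) and (6.3), the contribution of $\mathcal J(t)$ tends to zero as $n\to\infty$ and then $L\to\infty$. The rest is at most $\|\tilde\sigma\|_{L^2(\mathcal J^c)}\mathcal S_N^{1/2}$.

For large $M$, $L$ and $n$ we conclude that
$$\mathcal S_N(t)\le\int\sigma^2-(1-\kappa)\int_{\{t|\sigma|\ge\gamma_*+2\delta\}}\sigma^2+\delta\qquad\text{for all }t\le T .$$

Take a diagonal sequence with $\delta\to0$ and $T,M,L,n\to\infty$. If the prescribed limit of $\phi_N$ is zero, let also $\phi\to0$; the constant $c$ in (H1) does not depend on $\phi$. This proves (1.5).

Along this sequence $\rho_N(0)\rightharpoonup\rho_0$. As $\rho_0$ is continuous and positive on the torus, the convergence holds in $\mathcal W_\infty$. Finally,
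$$\int(\rho_0-1)u_{N,3}=\int\sigma\,\partial_1\bar u_{N,3}=\mathcal S_N+o(1),\qquad\int(\rho_0-1)v_3=\int\sigma^2 .$$
So (1.6) follows from (1.5). ∎

## A Lubrication and collisions

**Proof of Lemma 2.2.** The neck is $\{r<\frac18,\ |z|<H(r)/2\}$, where $H=h+2-2\sqrt{1-r^2}$. A direct computation gives
$$I(h):=6\pi\int_0^{1/8}\frac{r^3}{H^3}\,dr=\frac{3\pi}{2h}+O(\log(1/h)).$$

(a) Let $f$ be the angular mean of $u_r$. It vanishes on both spheres, and incompressibility gives $\int f\,dz=-r\dot h/2$. Hence
$$\int|\partial_zf|^2dz\ge12H^{-3}(r\dot h/2)^2 .$$
Integration over the neck yields the lower bound $I(h)\dot h^2$.

(b) The rigid motion of the upper sphere relative to the lower one is $\operatorname{curl}\Psi$, where
$$\Psi=\tfrac12\dot h\,e_z\times x+z\,V\times e_z-\tfrac12|x|^2\omega,\qquad V\perp e_z .$$
Let $\chi(s)=\frac12(1+3s-4s^3)$. In the neck we use the motion of the lower sphere plus $\operatorname{curl}(\chi(z/H)\Psi)$.

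The first term of $\Psi$ produces an entry $\partial_zu_r$ with squared $L^2$ norm $I(h)\dot h^2$ and with $L^1$ norm $O(M)$. All other contributions to the gradient are $O(M/H)$, and $\int_{\rm neck}H^{-2}\lesssim\ell$. The other two terms of $\Psi$ produce radial velocities of angular mean zero, so they give no cross term with the large entry. The cross terms with the lower rigid motion and with $Ax$ are $O(M^2)$.

Globally we take $\tilde w=\sum_i\operatorname{curl}(\chi_i\Psi_i)$. Here $\Psi_i$ is a smooth vector potential of the motion of sphere $i$ minus $Ax$. The cutoff $\chi_i$ equals $1$ on that sphere and $0$ on the others. In a neck the two cutoffs are $\chi(z/H)$ and $1-\chi(z/H)$. Adding localized gradients, we arrange that the two potentials differ by $\Psi$ there. Outside the necks, $\nabla\tilde w=O(M)$. ∎

**Proof of Lemma 6.1.** In $\mathbb R^3$, collisions were excluded by Hillairet and Sabbagh [HiS23]. On the torus we have to avoid the balanced configurations of [BBK14].

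Let $d_e$ be the distance of the centers of a pair $e$. Call $R$ *exceptional* if some configuration has a nonempty set of pairs with $d_e=2R$ for which $0$ is a convex combination of the gradients $\nabla d_e$.

For a fixed $N$ and a fixed set of pairs, consider the configurations on which all these $d_e$ are equal and positive and such a combination exists. They form a semialgebraic set. Along a $C^1$ path in it, the common value of the $d_e$ has derivative zero. So this value is constant on each of the finitely many components. Hence only countably many radii are exceptional.

Let $R$ be non-exceptional, and suppose that a first collision occurs at time $t_0$. The velocities are bounded by the energy estimate, so the configuration has a limit at $t_0$. By separation of convex sets, there are translation velocities $W$ with $\nabla d_e\cdot W>0$ for all pairs touching at $t_0$. Near $t_0$, the functions $a_e(t)=\nabla d_e\cdot W$ are Lipschitz and bounded below.

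Let $u_W$ be the solenoidal extension of $W$ of least energy. By Lemma 2.2, the least energy is, as a quadratic form in the rigid motions, $c_R\sum_e\dot h_e^2/h_e+O(\ell)$. The same lemma shows that $u_W$ is within $O(\ell^{1/2})$ of $\tilde w$ in $H^1$, so $\|u_W\|_{L^1}\lesssim\ell$. Test (1.1) with $u_W$ and polarize the quadratic form. This gives
$$\Big|\sum_ea_e\frac{\dot h_e}{h_e}\Big|\lesssim\ell ,$$
where the sum runs over the pairs touching at $t_0$. Thus $y=\sum_ea_e\log(1/h_e)$ satisfies $|\dot y|\le Cy$ near $t_0$. So $y$ stays bounded, which contradicts the collision. ∎
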